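\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\BA}{\mathbb A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\JA}{\mathcal J_3(\BA)}
\newcommand{\om}{\omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\begin{document}

\title{A short proof of the Landsberg--Manivel theorem\\
on Freudenthal's quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Landsberg and Manivel showed that one quartic, modelled on the
discriminant of a binary cubic, governs the varieties in the last two
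rows of Freudenthal's magic square. We derive their theorem from two
elementary operations: multiplying in a Heisenberg group, and removing
the quadratic term of a cubic. The proof needs no identities in Jordan
algebras or triple systems and no classification of orbits. It also
specifies which second derivatives of the quartic generate the ideal of
the closed orbit.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{The last two rows of the magic square}

Let $\BA$ be a complex composition algebra, of dimension $m$. The column
of the magic square indexed by $\BA$ ends with three groups $SL_3(\BA)$,
$Sp_6(\BA)$ and $E(\BA)$. The first acts on the space $W=\JA$ of
$3\times3$ Hermitian matrices, of dimension $3m+3$. The second acts on a
space $V$ of dimension $6m+8$, with closed orbit
$X=G_w(\BA^3,\BA^6)\subset\PP V$. The third acts on its Lie algebra
$\fe(\BA)$, and its closed orbit in $\PP(\fe(\BA))$ is the {\it adjoint
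variety} $E(\BA)^{ad}$.

\begin{center}
\begin{tabular}{c|cccc}
$m$ & $1$ & $2$ & $4$ & $8$\\ \hline
$SL_3(\BA)$ & $SL_3$ & $SL_3\times SL_3$ & $SL_6$ & $E_6$\\
$W$ & $S^2\CC^3$ & $\CC^3\otimes\CC^3$ & $\Lambda^2\CC^6$ & $\CC^{27}$\\
$Sp_6(\BA)$ & $Sp_6$ & $SL_6$ & $Spin_{12}$ & $E_7$\\
$X$ & $G_\om(3,6)$ & $G(3,6)$ & $\mathbb S_{12}$ & $E_7/P_7$\\
$E(\BA)$ & $F_4$ & $E_6$ & $E_7$ & $E_8$
\end{tabular}
\end{center}

The main theorem of Landsberg and Manivel \cite[\S1.2]{LM} recovers $X$,
its tangential variety $\tau(X)$, its equations, and $E(\BA)^{ad}$ from
the determinant on $W$. We give a short proof which treats the four
columns at once.

\subsection{The discriminant and the theorem}

To find the discriminant of $T^3+3xT^2+yT+b$, one replaces $T$ by $T-x$.
This removes the quadratic term, and the answer is, up to a constant factor,
$$(b-xy+2x^3)^2+\tfrac4{27}(y-3x^2)^3 .$$
The terms of degrees five and six cancel, as they must, since the
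discriminant is a quartic. We will repeat this computation with matrices
in place of $x$ and $y$.

Let $N$ be the determinant on $W$ and put $x^\#=dN_x\in W^*$. Let $N^*$
be the cubic on $W^*$ such that $N^*(x^\#)=N(x)^2$, and put
$y^\#=dN^*_y\in W$. (The existence and uniqueness of $N^*$ will come out
of the proof. If $W^*$ is identified with $W$ by the trace form, then
$x^\#$ is the comatrix and $N^*$ is again the determinant.) For
$v=(a,x,y,b)$ and $v'=(a',x',y',b')$ in $\CC\oplus W\oplus W^*\oplus\CC$, set
\begin{align}
\om(v,v')&=ab'-\pair x{y'}+\pair{x'}y-a'b,\label{omega}\\
Q(v)&=(ab-\pair xy)^2+4bN(x)+4aN^*(y)-4\pair{y^\#}{x^\#}.\label{quartic}
\end{align}
We also write $Q$ for the symmetric four-linear form with $Q(v,v,v,v)=Q(v)$.

\begin{theo}[Landsberg--Manivel]\label{main}
Let $\fh=\fsp_6(\BA)$. There is an $SL_3(\BA)$-equivariant identification
$V=\CC\oplus W\oplus W^*\oplus\CC$ with the following properties.
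\begin{enumerate}
\item $X$ is the image of the rational map
$$\phi:\PP(\CC\oplus W)\dashrightarrow\PP V,\qquad
(z:x)\mapsto(z^3:z^2x:zx^\#:N(x)).$$
\item The forms $\om$ and $Q$ are $Sp_6(\BA)$-invariant.
\item $Q$ is irreducible, and $\tau(X)$ is the hypersurface $Q=0$.
\item The homogeneous ideal of $X$ is generated by second derivatives of
$Q$, namely by the coordinates of the $\fh$-component
$Q(v,v,\cdot,\cdot)_\fh$ of the Hessian.
\item For an $Sp_6(\BA)$-equivariant identification
$\fe(\BA)=\CC\oplus V\oplus(\CC\oplus\fh)\oplus V\oplus\CC$, the variety
$E(\BA)^{ad}$ is the image of the rational map $\psi$ sending
$(z:v:t)\in\PP(\CC\oplus V\oplus\CC)$ to
$$\bigl(z^4:z^3v:z^3t:z^2Q(v,v,\cdot,\cdot)_\fh:
z^2tv-zQ(v,v,v,\cdot):z^2t^2-Q(v)\bigr).$$
\end{enumerate}
\end{theo}

Here the image of a rational map means the closure of its set of values.
We identify $w\in V$ with the linear form $\frac12\om(\cdot,w)$, and
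$A\in\fsp(V)$ with the quadratic form $u\mapsto\om(Au,u)$. The subscript
$\fh$ denotes the projection $\fsp(V)\to\fh$ that is orthogonal for the
trace form.

\begin{rema}
The subscript $\fh$ is not written in \cite{LM}. In the formula for
$\psi$ it is implied by the target space. In part 4 it cannot be dropped,
because $\partial^2Q/\partial b^2=2a^2$ does not vanish on $X$. By part 4,
every quadric that does vanish on $X$ is a linear combination of the
derivatives we keep. We have also written $Q(v,v,v,\cdot)$ for the printed
$Q(v,\cdot,\cdot,\cdot)$, as homogeneity requires. The remaining
differences are rescalings: the coordinates in \cite{LM} are
$(a/3,x,2y,b)$, the cubics are $C=12N$ and $C^*=\frac92N^*$, and the
argument of $\phi$ is $(z:x/2)$.
\end{rema}

In \cite{LM}, parts 1, 3 and 5 rest on the constructions of \cite{LM1}.
Part 2 is checked term by term with the help of a normalization lemma.
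Part 4 is approached, set-theoretically, through the list of orbits in
$\PP V$. Uniform treatments of $V$ inside a graded Lie algebra are due to
Mukai \cite{muk}, Clerc \cite{cle}, Kaji and Yasukura \cite{KY}, Helenius
\cite{hel}, and Slupinski and Stanton \cite{SS}. These are the works
closest to the present one, and we use the same setting. Their tools
include the identities of symplectic triple systems in \cite{KY}, and
structure constants together with the classification of orbits in
\cite{hel}.

We replace these tools by two formulas. We define $Q$ as a coefficient of
an exponential, so that it is invariant by construction. Formula
\eqref{two} is the group law of a Heisenberg group, and it gives the
derivatives of $Q$. Formula \eqref{cardano} is the substitution
$T\mapsto T-x$, and it gives the expression \eqref{quartic} and the
tangential variety. The usual identities for the comatrix are obtained
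along the way. Both formulas have antecedents, which are indicated where
they occur. The contribution of this paper is to show that, with Kostant's
Casimir argument (included below), they prove the whole theorem.

\subsection{Notation}

Let $\fg=\fe(\BA)$. Choose a Cartan subalgebra and simple roots, and let
$\tilde\alpha$ be the highest root. In all four cases the affine Dynkin
diagram has a tail of three long roots
$$\underset{-\tilde\alpha}{\circ}\ \text{---}\ \underset{\alpha}{\circ}
\ \text{---}\ \underset{\beta}{\circ}\ \cdots$$
in which $-\tilde\alpha$ and $\alpha$ have no further neighbours. Deleting
$\alpha$ from the ordinary diagram defines the simple subalgebra $\fh$,
and deleting $\beta$ as well defines $\fsl_3(\BA)$. We say that a root
$\gamma$ has {\it type} $(i,j)$ if its coefficients on $\alpha$ and
$\beta$ are $i$ and $j$. The diagram shows that
\begin{equation}\label{type}
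\gamma(\tilde\alpha^\vee)=i,\qquad \gamma(\alpha^\vee)=2i-j .
\end{equation}
In particular $\tilde\alpha$ has type $(2,3)$. Recall that
$|\gamma(\delta^\vee)|\le1$ whenever $\delta$ is a long root and
$\gamma\ne\pm\delta$.

In the grading defined by a simple root, the part of degree one is an
irreducible module over the part of degree zero, with that root as lowest
weight. So the modules of \S1.1 can be read off the diagram: $V$ is the
sum of the root spaces with $i=1$, and $W\subset\fh$ is the sum of those
of type $(0,1)$. We write $\xi v=[\xi,v]$ for $\xi\in\fh$ and $v\in V$.
Since $\CC^*\times SL_3(\BA)$ has a dense orbit in $\JA$, an invariant
cubic on $W$ is a multiple of the determinant. In the proof of the theorem
this classical fact serves only to recognize the cubic.

We use two more standard facts about an irreducible module $M$ of a
semisimple group.

\smallskip
(A) The closed orbit in $\PP M$ is the orbit of the lowest weight line.
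If a unipotent subgroup has Lie algebra $\mathfrak n$, and $\mathfrak n$
and the stabilizer of this line together span the whole Lie algebra, then
the $\exp(\mathfrak n)$-orbit of the line is dense in the closed orbit.
Indeed the two orbits have the same tangent space.

\smallskip
(B) Let $\lambda$ be the highest weight of $M$. The {\it Cartan power},
of highest weight $d\lambda$, occurs once in $S^dM$, and no other
component has the same Casimir eigenvalue. Indeed, for a dominant weight
$\nu<d\lambda$ the eigenvalues differ by
$(d\lambda+\nu+2\rho,d\lambda-\nu)>0$, where $2\rho$ is the sum of the
positive roots.

\section{The contact grading}

From now on $\om$, $Q$, $N$ and $N^*$ are defined from the bracket of
$\fg$. We show in \S3 that they agree with the forms of \S1.2.

\subsection{An exponential}

Let $e$, $h=\tilde\alpha^\vee$, $f$ be an $\fsl_2$-triple for
$\tilde\alpha$. Let $B$ be the invariant symmetric form on $\fg$ with
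$B(e,f)=1$, so that $B(h,h)=2$. By \eqref{type}, the eigenspaces of $h$,
for the eigenvalues $-2,\dots,2$, are
$$\fg=\CC f\oplus\fg_{-1}\oplus(\CC h\oplus\fh)\oplus V\oplus\CC e .$$
The group $Sp_6(\BA)$ has no nontrivial characters, so it fixes $e$ and
$f$. Thus $\fh$ is the centralizer of $e$ in $\CC h\oplus\fh$. Define a
skew form on $V$ by
$$[u,v]=2\om(u,v)e,\qquad\text{so that}\qquad B([u,f],v)=-2\om(u,v).$$
By $\fsl_2$-theory, $u\mapsto[u,f]$ is an isomorphism from $V$ to
$\fg_{-1}$. As $B$ puts $\fg_{-1}$ and $V$ in duality, $\om$ is
nondegenerate.

We abbreviate $\exp(\ad v)$ to $\exp(v)$. For $v\in V$, define
$\mu(v)\in\CC h\oplus\fh$, $\kappa(v)\in V$ and $Q(v)\in\CC$ by
$$\exp(v)f=f+[v,f]+\mu(v)+\kappa(v)+Q(v)e .$$
They are homogeneous in $v$, of degrees two, three and four. By
construction, {\it $\om$ and $Q$ are $Sp_6(\BA)$-invariant} and $\mu$ is
equivariant. Since $e$ commutes with $v$, we have
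$2[e,\mu(v)]=[v,[v,h]]=0$, so $\mu(v)\in\fh$. For $\xi\in\fh$,
\begin{equation}\label{moment}
B(\mu(v),\xi)=\tfrac12B(f,[v,[v,\xi]])=\om(\xi v,v).
\end{equation}
Finally $\exp(te)f=f+th-t^2e$ and $\exp(v)h=h-v$, whence
\begin{equation}\label{cell}
\exp(v+te)f=f+[v,f]+th+\mu(v)+(\kappa(v)-tv)+(Q(v)-t^2)e .
\end{equation}

\subsection{The derivatives of the quartic}

\begin{prop}
For all $u,v\in V$,
\begin{equation}\label{two}
B\bigl(\exp(u)f,\exp(v)f\bigr)=Q(v-u)-\om(u,v)^2 .
\end{equation}
Consequently
\begin{align}
\tfrac12\om(u,\kappa(v))&=Q(v,v,v,u),\label{first}\\
B(\mu(u),\mu(v))&=6Q(v,v,u,u)-\om(u,v)^2 .\label{second}
\end{align}
\end{prop}

\begin{proof}
The bracket $[u,v]$ commutes with $u$ and $v$, so
$\exp(-u)\exp(v)=\exp(v-u-\om(u,v)e)$. By the invariance of $B$, the left
side of \eqref{two} is the coefficient of $e$ in $\exp(-u)\exp(v)f$, and
this is given by \eqref{cell}.

The terms of degrees one and two in $u$ on the left of \eqref{two} are
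$B([u,f],\kappa(v))=-2\om(u,\kappa(v))$ and $B(\mu(u),\mu(v))$. On the
right they are $-4Q(v,v,v,u)$ and $6Q(v,v,u,u)-\om(u,v)^2$.
\end{proof}

\begin{rema}
Up to normalization, the right side of \eqref{two} is the quartic distance
of G\"unaydin, Koepsell and Nicolai \cite[\S2.2]{GKN}. The function
$t^2-Q(v)$ also governs the Bruhat decomposition, see \cite{fra}. The maps
$\mu$, $\kappa$, $Q$ are the symplectic covariants studied in \cite{SS}.
\end{rema}

\section{The varieties of the third row}

\subsection{Coordinates}

Grade $\fg$ by the coefficient $j$ of $\beta$, which we call the
{\it level}. By \eqref{type}, every root other than $\pm\alpha$ satisfies
$|2i-j|\le1$. The decompositions of $\fh$ and $V$ by level are therefore
$$\fh=\fh_{-1}\oplus\fh_0\oplus W,\qquad
V=V_0\oplus V_1\oplus V_2\oplus V_3,$$
where $V_0$ is spanned by a root vector $p$ for $\alpha$. In particular
$W$ is abelian. The reflection in $\alpha$ maps the roots of type $(0,1)$
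bijectively to those of type $(1,1)$, by $\gamma\mapsto\gamma+\alpha$.
Hence $x\mapsto xp$ is an isomorphism $W\to V_1$. Since $e$ has level
three, $\om$ puts $V_j$ and $V_{3-j}$ in duality.

We can thus give $v\in V$ coordinates
$(a,x,y,b)\in\CC\oplus W\oplus W^*\oplus\CC$ by the rules
$$v\equiv ap+xp\mod V_2\oplus V_3,\qquad
\pair sy=\om(p,sv)\quad(s\in W),\qquad b=\om(p,v).$$
They are equivariant under $SL_3(\BA)$, which fixes $p$. As
$\om(p,sv)=-\om(sp,v)$, the form $\om$ is given by \eqref{omega}.

Put $N(x)=\frac16\om(p,x^3p)$, where $x^3p$ means $x(x(xp))$. Put
$x^\#=dN_x$, and define $s\times x\in W^*$ by
$\pair r{s\times x}=\om(p,rsxp)$. Since $W$ is abelian, $x\times x=2x^\#$,
and $\pair x{x^\#}=3N(x)$. By the definition of the coordinates, $s\in W$
acts by
\begin{equation}\label{action}
s(a,x,y,b)=(0,\ as,\ s\times x,\ \pair sy).
\end{equation}
Exponentiating, we get
\begin{equation}\label{translate}
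\exp(s)(1,x,y,b)=\bigl(1,\ x+s,\ y+s\times x+s^\#,\
b+\pair sy+\pair x{s^\#}+N(s)\bigr).
\end{equation}

\begin{prop}\label{param}
$X$ is the image of $\phi$. The isomorphism $W\simeq\JA$ can be scaled so
that $N$ is the determinant.
\end{prop}

\begin{proof}
The lowest weight line $\CC p$ is stable under $\fh_{-1}\oplus\fh_0$. By
(A), the points $\exp(s)p=(1,s,s^\#,N(s))$ are dense in $X$. They span
$V$, which is irreducible, so $N\ne0$. Being invariant, $N$ is a nonzero
multiple of the determinant.
\end{proof}

This proves part 1 of the theorem.

\subsection{Completing the cube}

\begin{prop}\label{disc}
There is a unique cubic $N^*$ on $W^*$ such that $N^*(x^\#)=N(x)^2$. The
invariant quartic $Q$ is given by \eqref{quartic}. Moreover
$(x^\#)^\#=N(x)x$, and the map $x\mapsto x^\#$ is dominant.
\end{prop}

\begin{proof}
The vectors $f$ and $e$ have levels $-3$ and $3$. So, if $a,x,y,b$ are
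given the weights $0,1,2,3$, every monomial of $Q$ has weight six. Hence
$$Q(1,0,y,b)=cb^2+4N^*(y)$$
for a constant $c$ and a cubic form $N^*$, which this equation defines.
Now $\mu(p)=\frac12[p,[p,f]]$ has level $-3$ and lies in $\fh$, so
\begin{equation}\label{mup}
\mu(p)=0 .
\end{equation}
By \eqref{second}, the quadratic term of $u\mapsto Q(p+u)$ is then
$\om(p,u)^2$. This means that $c=1$.

Take $s=-x$ in \eqref{translate}:
\begin{equation}\label{reduce}
\exp(-x)(1,x,y,b)=\bigl(1,\ 0,\ y-x^\#,\ b-\pair xy+2N(x)\bigr).
\end{equation}
Since $Q$ is invariant, it follows that
\begin{equation}\label{cardano}
Q(1,x,y,b)=\bigl(b-\pair xy+2N(x)\bigr)^2+4N^*(y-x^\#).
\end{equation}
With $y^\#=dN^*_y$, the right side expands as
\begin{align*}
&(b-\pair xy)^2+4bN(x)+4N^*(y)-4\pair{y^\#}{x^\#}\\
&\qquad+4\pair{(x^\#)^\#-N(x)x}{y}+4\bigl(N(x)^2-N^*(x^\#)\bigr).
\end{align*}
The two terms on the second line have degrees five and six. They vanish
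because $Q$ is a quartic, which gives the two identities. Homogenizing the
first line gives \eqref{quartic}. The map $x\mapsto N(x)x$ is dominant and
factors through $x\mapsto x^\#$, so the latter is dominant as well. This
implies the uniqueness of $N^*$.
\end{proof}

This proves part 2.

\begin{rema}
The expression \eqref{cardano} for Freudenthal's quartic is known in the
study of black hole entropy, see \cite{pio}. Here it is obtained first, and
the quartic and the comatrix identities are deduced from it.
\end{rema}

\subsection{The tangential variety}

\begin{prop}
$Q$ is irreducible and $\tau(X)=\{Q=0\}$.
\end{prop}

\begin{proof}
By Proposition \ref{param}, the affine tangent space to $X$ at $[p]$
consists of the vectors $(a,x,0,0)$. The quartic vanishes on them, hence
by invariance on all of $\tau(X)$.

By \eqref{reduce}, the map $(s,y,b)\mapsto\exp(s)(1,0,y,b)$ is an
isomorphism from $W\times W^*\times\CC$ to the chart $a=1$. In these
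coordinates $Q=b^2+4N^*(y)$. This is irreducible, because a nonzero cubic
is not a square. As $a$ does not divide $Q$, the quartic itself is
irreducible, and it defines a hypersurface of dimension $2\dim W$.

The closed subvariety $\tau(X)$ of this hypersurface contains the points
$$\exp(s-x)(1,x,0,0)=\exp(s)(1,0,-x^\#,2N(x)),\qquad s,x\in W.$$
Since $x\mapsto x^\#$ is dominant, they form a set of dimension $2\dim W$.
So $\tau(X)$ is the whole hypersurface.
\end{proof}

This proves part 3.

\begin{rema}
The tangent space above is Lagrangian for \eqref{omega}. Thus $X$ is
Legendrian, and $\om$ identifies $\tau(X)$ with the dual variety of $X$.
Ye \cite[\S3]{ye} uses the same translations to study the tangential
variety of the Legendrian variety attached to any cubic with nonzero
Hessian determinant.
\end{rema}

\subsection{Equations}

We first identify the second derivatives that occur in the theorem.

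\begin{lemm}\label{hess}
$Q(v,v,\cdot,\cdot)_\fh=\dfrac{m+3}{6(m+4)}\,\mu(v)$.
\end{lemm}

\begin{proof}
By \eqref{moment} and \eqref{second},
$6Q(v,v,u,u)=\om(\mu(v)u,u)+\om(v,u)^2$. So $6Q(v,v,\cdot,\cdot)$ is the
element $A=\mu(v)+\om(v,\cdot)v$ of $\fsp(V)$. Since $\fh$ is simple, the
trace form of $V$ restricts on $\fh$ to $\ell B$, for some $\ell\neq0$. For
$\xi\in\fh$, formula \eqref{moment} gives
$$\tr(\xi A)=\ell B(\xi,\mu(v))+\om(v,\xi v)=(\ell-1)B(\xi,\mu(v)).$$
Hence $A_\fh=\frac{\ell-1}{\ell}\mu(v)$. To compute $\ell$, take
$\zeta=h-2\alpha^\vee$. By \eqref{type} it commutes with $e$, so it lies
in $\fh$, and it acts on $V_j$ by $2j-3$. Thus
$\tr(\zeta^2)=18+2\dim W=6(m+4)$, while $B(\zeta,\zeta)=2-4+8=6$. So
$\ell=m+4$.
\end{proof}

\begin{prop}\label{ideal}
The coordinates of $\mu$ generate the homogeneous ideal $I(X)$.
\end{prop}

\begin{proof}
Let $I$ be the ideal they generate. It is $Sp_6(\BA)$-stable, and
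$I\subset I(X)$ by \eqref{mup}. Let $(\xi_k)$ be a $B$-orthonormal basis
of $\fh$. By \eqref{moment} and \eqref{second},
$$\sum_k\om(\xi_kv,v)^2=B(\mu(v),\mu(v))=6Q(v).$$
Replace $v$ by $u+v$ and keep the terms of degree two in $u$. Since
$\om(\xi_ku,v)=\om(\xi_kv,u)$, we obtain
$$4\sum_k\om(\xi_kv,u)^2+2B(\mu(u),\mu(v))=36Q(v,v,u,u).$$
Using \eqref{second} again, this becomes
$$\sum_k\om(\xi_kv,u)^2-\tfrac32\om(v,u)^2=B(\mu(u),\mu(v)).$$
For fixed $u$, the right side belongs to $I$. The squares $\om(\cdot,u)^2$
span $S^2V^*$, so every coordinate of the symmetric tensor
$\sum_k\xi_kv\otimes\xi_kv-\frac32v\otimes v$ belongs to $I$.

The Casimir operator $\sum_k\xi_k^2$ acts on $V$ by a scalar $c_V$. Let
$P\in S^dV^*$, and let $P'_v$, $P''_v$ be its first two derivatives at
$v$. By the preceding paragraph and Euler's formula,
\begin{align*}
\sum_k(\xi_k^2P)(v)&=\sum_kP''_v(\xi_kv,\xi_kv)+c_VP'_v(v)\\
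&\equiv\bigl(\tfrac32d(d-1)+c_Vd\bigr)P(v)\mod I .
\end{align*}
So the Casimir operator is a scalar on $S^dV^*/I_d$. This quotient
contains the Cartan power, whose highest weight vector $a^d$ does not
vanish at $p$. By (B) it contains nothing else. It is therefore
irreducible, and its proper submodule $I(X)_d/I_d$ is zero.
\end{proof}

Lemma \ref{hess} and Proposition \ref{ideal} prove part 4.

\begin{rema}
The last paragraph of the proof is Kostant's argument that the ideal of a
closed orbit is generated by quadrics, compare \cite{lic}. The quadrics
$\om(\xi v,v)$ already appear in a remark in \cite[\S5.3]{LM}.
\end{rema}

\begin{rema}
In \cite[\S5.1]{LM} the action of $\fh$ on $V$ is prescribed by formulas,
and it agrees with ours. For $W$ this is \eqref{action}. For $\fh_{-1}$,
identify $W^*$ with $W$ by the trace form and put
$\sigma(a,x,y,b)=(b,y,x,a)$. Then $\sigma$ preserves $Q$ and changes the
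sign of $\om$, so $\sigma\mu(v)\sigma=-\mu(\sigma v)$ by \eqref{moment} and
\eqref{second}. The values of $\mu$ span a nonzero ideal of $\fh$, that is,
all of $\fh$. So $\sigma$ normalizes $\fh$, and $\fh_{-1}=\sigma W\sigma$
consists of the operators $(a,x,y,b)\mapsto(\pair xs,s\times y,bs,0)$.
After the rescalings of \S1.2, these are the operators given there.
\end{rema}

\section{The adjoint varieties}

\begin{prop}
$E(\BA)^{ad}$ is the image of $\psi$.
\end{prop}

\begin{proof}
The lowest weight line $\CC f$ is stable under the eigenspaces of $h$ with
eigenvalue at most zero. By (A), the points $\exp(v+te)f$ are dense in
$E(\BA)^{ad}$. Identify
$\CC\oplus V\oplus(\CC\oplus\fh)\oplus V\oplus\CC$ with $\fg$ by the
$Sp_6(\BA)$-equivariant isomorphism
$$(c,v,t,\xi,w,c')\mapsto
cf+[v,f]+th+\frac{6(m+4)}{m+3}\,\xi-w-c'e .$$
By \eqref{first} and Lemma \ref{hess}, formula \eqref{cell} now reads
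$$\exp(v+te)f=\bigl(1,\ v,\ t,\ Q(v,v,\cdot,\cdot)_\fh,\
tv-Q(v,v,v,\cdot),\ t^2-Q(v)\bigr),$$
and this is $\psi(1:v:t)$.
\end{proof}

This proves part 5, and completes the proof of Theorem \ref{main}.

\end{document}
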